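\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\operatorname{E}}
\def\F{\operatorname{F}}
\def\G{\operatorname{G}}
\def\U{\operatorname{U}}
\def\Or{\operatorname{O}}
\def\SO{\operatorname{SO}}
\def\PO{\operatorname{PO}}
\def\PSO{\operatorname{PSO}}
\def\SU{\operatorname{SU}}
\def\PU{\operatorname{PU}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\def\Aut{\operatorname{Aut}}
\def\Int{\operatorname{Int}}
\def\Ad{\operatorname{Ad}}
\def\Hom{\operatorname{Hom}}

\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
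\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ti}{\widetilde}

\begin{document}

\title[Abelian subgroups of Lie algebra automorphisms]{Conjugacy of abelian subgroups of Lie algebra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By examining minimal counterexamples inside centralizers, we extend the regularity of Klein four subgroups to a conjugacy criterion for all abelian subgroups of $\Aut(\fru_0)$, where $\fru_0$ is a compact simple Lie algebra. In types $\bf F_4$, $\bf E_6$, $\bf E_7$ and $\bf E_8$, two homomorphisms from an abelian group are conjugate as soon as they are conjugate on every subgroup generated by three elements, and three cannot be lowered. We also find the optimal number in types $\bf B$, $\bf C$ and $\bf D$. This gives an isomorphism criterion for group gradings.
\end{abstract}

\maketitle

\section{Introduction}

Commuting pairs of involutions of a compact simple Lie algebra $\fru_0$ were first classified by Berger \cite{B}. Huang and Yu \cite{HY} listed the Klein four subgroups of $\Aut(\fru_0)$ and proved that they are \emph{regular}: a permutation of the three involutions which respects their conjugacy classes is induced by an element of $\Aut(\fru_0)$. Elementary abelian subgroups were classified by Griess \cite{Gr}, by Andersen, Grodal, M{\o}ller and Viruel \cite{AGMV} and by Yu \cite{Y1}, whose paper also gives conjugacy criteria for elementary abelian $2$-subgroups. Maximal abelian subgroups are treated in \cite{EK,DV,Y2}. Arbitrary abelian subgroups correspond to group gradings. Their classification up to isomorphism is known outside type $\bf E$ (see \cite{EK}). For $\bf E_6,E_7,E_8$ it is recorded as open by Draper, Elduque and Kochetov \cite{DEK}, who settle the case of special pure gradings.

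In this paper we extend regularity to all abelian subgroups. It is then not enough to test one element at a time, and the question is how many are needed. For a compact Lie group $H$, let $d(H)$ be the least $d\geq1$ such that two homomorphisms from an abelian group to $H$ are conjugate whenever they are conjugate on every subgroup generated by $d$ elements. We show in Theorem \ref{main} that $d(\Aut(\fru_0))=3$ for $\fru_0=\frf_4,\fre_6,\fre_7,\fre_8$ and $\mathfrak{so}(8)$. For the other algebras $\mathfrak{so}(N)$, and for $\mathfrak{sp}(N/2)$, the value is
\[\rho(N)=\max\{r\geq1:\ 2^{r-1}\text{ divides }N\text{ and }N\geq(r+1)2^{r-1}\}.\]
Thus in the exceptional types the conjugacy problem for commuting tuples of any length and any orders reduces to that for triples. The result is a criterion, not a list of subgroups. In type $\bf A$ we obtain only a lower bound.

Larsen \cite{La} calls a group \emph{acceptable} if element-conjugate homomorphisms from finite groups into it are conjugate, and Yu \cite{Y3} determined the acceptable connected compact groups. Their work gives $d(\G_2)=d(\SO(2n+1))=1$, and the examples in \cite{Y3} show that $d\geq2$ for the other exceptional groups. We borrow from them the passage to centralizers and to derived groups. Commuting triples in connected groups were studied by Borel, Friedman and Morgan \cite{BFM}.

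\section{Preliminaries and notations}

\subsection{Critical pairs}

In the definition of $d(H)$ only finite abelian groups $A$ need be considered. Indeed, conjugacy of $d$-tuples is a closed condition, so $A$ may be replaced by the closure of its image in $H\times H$. This group contains a dense increasing union of finite subgroups, whose sets of conjugating elements form a decreasing chain of compact sets.

Let $A$ be finite abelian. A pair $\phi,\psi:A\to H$ is \emph{critical} if $\phi$ and $\psi$ are conjugate on every proper subgroup but not on $A$. Given a prime $p$, we write
\[\Phi=\{a^p:a\in A\},\qquad \Omega=\{a\in A:a^p=1\},\qquad r=\dim_{\bbF_p}A/\Phi.\]
A \emph{hyperplane} is a subgroup $C=\ker\lambda$, where $\lambda$ is a character of order $p$. Let $c_p(H)$ be the largest $r$ that occurs for a critical pair. Then $d(H)=\max(1,\max_pc_p(H))$. If $r\geq2$, the two maps of a critical pair have the same kernel, and it lies in $\Phi$. So we may assume that they are injective, and identify $A$ with $\phi(A)$.

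\begin{lemma}\label{red}
\begin{enumerate}
\item If $A/D\cong\bbF_p^s$ and $\phi,\psi$ are conjugate on all hyperplanes containing $D$ but not on $A$, then $c_p(H)\geq s$.
\item If $H_1$ is a retract of $H$, or the centralizer of an abelian subgroup of $H$, then $c_p(H_1)\leq c_p(H)$.
\item If the pair is critical and $B$ is a proper subgroup whose image in $A/\Phi$ has rank $b$, then $c_p(Z_H(B))\geq r-b$.
\item Let $H$ be connected with derived group $H'$. Either $\phi,\psi$ are conjugate on at most one hyperplane, or there are a finite abelian group $A'$ mapping onto $A$ and maps $\phi',\psi':A'\to H'$ such that $\phi,\psi$ are conjugate on a subgroup exactly when $\phi',\psi'$ are conjugate on its preimage. In particular $d(H)=d(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A minimal subgroup on which conjugacy fails maps onto $A/D$.

(2) The case of a retract is clear. If $H_1=Z_H(B)$, we may take $B$ finite; extend a critical pair to $A\times B$ and use (1).

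(3) Conjugate so that $\phi=\psi$ on $B$, and use (1) with $D=B\Phi$.

(4) The first alternative holds if the maps to the torus $H/H'$ differ. Otherwise take $A'=\{(a,t)\in A\times Z(H)_0:\phi(a)\in tH'\}$, $\phi'(a,t)=\phi(a)t^{-1}$ and $\psi'(a,t)=\psi(a)t^{-1}$.
\end{proof}

Suppose that $H=\ti H/Z$ with $Z$ finite and central, and that $\phi,\psi$ are conjugate on all $2$-generated subgroups. A central extension of $A$ is determined by its commutator pairing and its restrictions to cyclic subgroups. Hence $\phi,\psi$ lift to maps $\ti\phi,\ti\psi$ on a common extension $\ti A$ of $A$ by $Z$. They are conjugate on $C$ exactly when $\ti\psi$ is conjugate to $\theta\ti\phi$ on the preimage $\ti C$ for some $\theta\in\Hom(C,Z)$. We write $\ti a$ for a lift of $a$. A \emph{sign character} is one with values $\pm1$.

We shall use the following remark three times. If the functions $f_0\pm f_1\pm\dots\pm f_k$ take non-negative integer values for all choices of signs, then
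\begin{equation}\label{signs}
2f_i\text{ is integer valued for all }i,\qquad f_0\geq|f_1|+\dots+|f_k|.
\end{equation}

Homomorphisms into $\U(n)$, $\SU(n)$, $\Or(n)$, $\Sp(n)$ and $\G_2$ are determined up to conjugacy by the traces of the standard representation (see \cite{La,Y3}). In particular $d=1$ for these groups and for $\SO(2n+1)$.

\subsection{Centralizers}\label{cent}

We write $\E_6,\E_7,\E_8$ for the simply connected compact groups and $\mu_m$ for a cyclic central subgroup of order $m$. The central involution of $\E_7$ and the element $e_1\cdots e_n$ of $\Spin(n)$ are denoted by $c$. Simple roots have the Bourbaki numbering, and $\alpha_0$ is the affine node.

For $y$ in a connected group of type $\bf E$, let $J$ be the set of nodes where its Kac coordinates are non-zero, and $g$ the greatest common divisor of the marks $m_i$, $i\in J$. The following facts are standard (see \cite{BFM,Kac}). The nodes outside $J$ form a base of the root system $\Delta(y)$ of the centralizer. The number $g$ divides the order of $\Ad(y)$, and $\Delta(y)$ is a Levi subsystem exactly when $g=1$. In the simply connected group the centralizer is connected, and the fundamental group of its derived group is cyclic of order $g$, generated by $\exp(2\pi i\sum_{j\notin J}m_j\alpha_j^\vee/g)$. In the adjoint group the centralizer is disconnected exactly when two different lifts of $y$ are conjugate; the Kac coordinates then have a symmetry coming from the center.

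We name involutions as in \cite{HY}, and take from its Tables 2 and 6 the following centralizers. In $\E_8$,
\[Z(\sigma_1)=(\E_7\times\Sp(1))/\langle(c,-1)\rangle,\qquad Z(\sigma_2)=H_{16}:=\Spin(16)/\langle c\rangle,\]
and one Klein four subgroup has centralizer
\[M_8=\big((\E_6\times\U(1))/\mu_3\times\U(1)\big)\rtimes\langle\tau\rangle,\]
where the involution $\tau$ inverts both circles and fixes $\F_4\subset\E_6$. In $\Aut(\fre_7)$,
\begin{gather*}
Z(\sigma_1)=H_{12}:=(\Spin(12)\times\Sp(1))/\langle(c,1),(-1,-1)\rangle,\\
Z(\sigma_2)=((\E_6\times\U(1))/\mu_3)\rtimes\langle\tau\rangle,\qquad Z(\sigma_3)=(\SU(8)/\mu_4)\rtimes\bbZ/2.
\end{gather*}
A Klein four subgroup $\Gamma$ of type $(\sigma_3,\sigma_3,\sigma_3)$ has centralizer $\Gamma\times\PSO(8)$, and one of type $(\sigma_2,\sigma_2,\sigma_2)$ has centralizer $\Gamma\times\F_4$. The two lifts of $\sigma_1$ to $\E_7$ are involutions with traces $\pm8$ on $\bbC^{56}$, and one of them is of type $\sigma_2$ in $\E_8$. The lifts of $\sigma_2$ and $\sigma_3$ have order $4$ and are conjugate to their inverses. In $\Aut(\fre_6)$ the inner involutions $\sigma_1,\sigma_2$ have traces $3,-5$ on $\bbC^{27}$, and
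\[Z(\sigma_2)=((\Spin(10)\times\U(1))/\langle(c,i)\rangle)\rtimes\bbZ/2,\qquad Z(\sigma_3)=\F_4\times\bbZ/2.\]
The second component of $Z(\sigma_2)$ acts by a reflection on $\Spin(10)$ and inverts $\U(1)$.

\subsection{Abelian subgroups of exceptional groups}

We quote the following results.

\begin{itemize}
\item[(F1)] An isomorphism between elementary abelian $2$-subgroups of $\E_8$ which preserves the class of each element is induced by conjugation (\cite[Proposition 8.8]{Y1}, arXiv numbering).
\item[(F2)] Every maximal elementary abelian $2$-subgroup of $\Aut(\fre_7)$ contains two elements whose lifts to $\E_7$ do not commute (\cite{Gr,Y1}).
\item[(F3)] A non-toral elementary abelian $3$-subgroup of $\E_8$ contains a non-toral subgroup $\Gamma$ of rank $3$. Either $\Gamma$ has an element with centralizer $\SU(9)/\mu_3$, or $Z(\Gamma)=\Gamma\times\G_2$ (\cite[Section 8]{AGMV}).
\item[(F4)] An elementary abelian $2$-subgroup $\Gamma\subset\E_6$ of rank at least $3$ without elements of type $\sigma_2$ has rank $3$ and centralizer $\Gamma\times\SU(3)$, with $\Gamma\subset\G_2\subset\G_2\times\SU(3)$ (\cite{Gr,Y1}).
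\item[(F5)] A finite abelian subgroup of $\Int(\fre_6)$ of $3$-rank at least $4$ is toral, or is the unique maximal abelian subgroup isomorphic to $(\bbZ/3)^4$, or lies between $\Gamma$ and $\Gamma\times T'$. Here $\Gamma\cong(\bbZ/3)^2$ has centralizer $\Gamma\times\G_2$ and $T'$ is a maximal torus of $\G_2$. In the last two cases the preimage in $\E_6$ is not abelian (\cite[Theorems 1 and 2]{DV}).
\item[(F6)] $\F_4$ has a subgroup $(\bbZ/3)^3$ on which its normalizer induces exactly $\operatorname{SL}(3,\bbF_3)$ (\cite{Gr}).
\end{itemize}

\section{Matrix groups}

\subsection{Projective orthogonal and symplectic groups}

\begin{prop}\label{PO}
Let $H=(K_1\times\dots\times K_s)/\langle-I\rangle$, where $K_j$ is $\U(N_j)$, $\Or(N_j)$ or $\Sp(N_j/2)$, and let $N=\sum N_j\geq2$. Then $d(H)\leq\max(2,\rho(N))$. If $s=1$, then $d(H)\geq\rho(N)$.
\end{prop}

\begin{proof}
Take a critical pair, and suppose that the minimal number $r$ of generators of $A$ is at least $3$. Lifting gives representations $U_j,U'_j$ of $\ti A$. Let $X$ be the set of $a\in A$ such that $\ti a$ has non-zero trace on some $U_j$, and let $u(a)=\pm1$ be the ratio of its traces on $U'_j$ and $U_j$. The pair is conjugate on $C$ exactly when $u|_{X\cap C}$ extends to a sign character of $C$.

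Let $A^2$ be the group of squares. As $2$-generated subgroups are proper, $u$ factors through the image $\overline X$ of $X$ in $A/A^2$. Choose $x_1,\dots,x_k\in X$ with
\[x_1\cdots x_k=a^2\in A^2,\qquad u(x_1)\cdots u(x_k)=-1,\]
and $k$ minimal. Then $x_1,\dots,x_{k-1},a$ generate $A$, so $k\geq r$. Put $C_0=\langle x_1,\dots,x_k\rangle A^2$. By minimality $C_0/A^2$ has rank $k-1$, and it meets $\overline X$ only in $1$ and the classes of the $x_i$. Lifts of elements of $X\cup A^2$ are central, so $\ti C_0$ is abelian.

Let $m(j,\chi)$ be the multiplicity in $U_j$ of a character $\chi$ of $\ti C_0$. Write $m=m_0+m_1+\dots+m_k$, where $m_0$ and $m_i$ are the Fourier transforms of the parts of the trace supported on $A^2$ and on $x_iA^2$. The group $\Theta=\Hom(C_0/A^2,\pm1)$ of order $2^{k-1}$ acts freely on the pairs $(j,\chi)$ and preserves $m_0$ and each $|m_i|$. The twists of $(U_j)$ and $(U'_j)$ by $\Theta$ realize all the functions $m_0\pm m_1\pm\dots\pm m_k$. As $N$ is the sum of the values of $m_0$, (\ref{signs}) gives $2^{k-2}\mid N$ and $N\geq k2^{k-2}$. So $r\leq\rho(N)$ if $k>r$. Assume now that $k=r$.

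\smallskip

Suppose that $C_0=A$. Then $A/A^2$ has rank $r-1$, so $A/\Phi$ has rank $r$ for an odd prime $p$. Any choice of one element from each set $X_i=X\cap x_iA^2$ is a basis of $A/\Phi$. Hence $\Phi$ misses every $X_i$, and each hyperplane misses some $X_i$. The first fact shows that the multiplicities for $\ti\Phi$ are $\Theta$-invariant, so $2^{r-1}\mid N$. If $\ker\lambda$ misses $X_i$, then $m_i$ sums to zero on each coset of $\langle\lambda\rangle$. So the coset through a fixed point with $m_i>0$ contains a point with $m_i<0$. The supports of the $m_i$ therefore have in total at least $r+(p^r-1)/(p-1)\geq2r+2$ orbits under $\Theta$. This gives $N\geq(r+1)2^{r-1}$.

\smallskip

Suppose that $C_0\neq A$. Then $C_0=\ker\lambda_0$ has index $2$, and $\ti A$ is abelian. There is a sign character $\theta$ of $C_0$ extending $u$. It does not lie in $\Theta$, and it preserves $m_0$ and the $|m_i|$. Using $\langle\Theta,\theta\rangle$ in place of $\Theta$ we get $2^{r-1}\mid N$ and $N\geq r2^{r-1}$. It remains to exclude equality.

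In that case $m_i=\pm\frac12$ on one orbit of $\langle\Theta,\theta\rangle$ and vanishes elsewhere. Let $f_i$ be the part of the multiplicity function of $\ti A$ coming from $x_iA^2$. Then $f_i=\pm\frac14$ on one coset of a group of characters whose squares are $1$ and $\lambda_0$, and vanishes elsewhere.

Send $x\in\overline X$ to $(x,u(x))\in A/A^2\times\{\pm1\}\cong\bbF_2^{r+1}$. The $x_i$ are independent there, and we complete them to a basis by an element over $A\setminus C_0$. Let $\mathcal Y$ be the set of elements of $\overline X$ outside $C_0$. If the $i$-th coordinate were constant on $\mathcal Y$, a twist of $(U_j)$ or $(U'_j)$ would change the sign of $f_i$ alone, and $2f_i$ would be integer valued. So each of the $r\geq3$ coordinates varies on $\mathcal Y$. By the minimality of $k$, two elements of $\mathcal Y$ differ in at most two coordinates. Hence some $y,y'$ differ in exactly two, say the first two. Then $y,y',x_3,\dots,x_r$ is another minimal relation, spanning a subgroup $\ker\lambda_1\neq C_0$. The description of the support of $f_3$ now holds with both $\lambda_0$ and $\lambda_1$, which is absurd.

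\smallskip

For the lower bound let $r=\rho(N)\geq2$ and $A=(\bbZ/4)^r$. Let $x_1,\dots,x_r$ be a basis of $A/A^2$ and $x_0$ their product. Choose characters $\chi_i$ of order $4$ with $\chi_i^2(x_i)=1$. Let $V_i^{\pm}$ be the sum of the $2^{r-1}$ characters $\chi_i\lambda$, where $\lambda$ runs over the sign characters with $\lambda(x_i)=\pm1$. These representations are both orthogonal and symplectic. Their traces are supported on $A^2\cup x_iA^2$, are equal on the first coset, and are opposite and non-zero on the second. Choose $n_i\geq1$ with $\sum n_i=N/2^{r-1}$. The representations $\bigoplus n_iV_i^+$ and $n_0V_0^-\oplus\bigoplus_{i\geq1}n_iV_i^+$ do not differ by a sign character. They do on each hyperplane, because the $x_i$ lying in it are independent.
\end{proof}

\subsection{Odd primes}

The count of directions used above and in the next proof is a familiar one in discrete tomography.

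\begin{lemma}\label{odd}
Let $p$ be odd, and let $B$ be a finite nilpotent group with abelian Sylow $p$-subgroup and a quotient $V\cong\bbF_p^s$, $s\geq3$. Let $L$ be a product of groups $\SU(n)$, $n\leq8$, and $\Spin(n)$, $n\leq14$. Two non-conjugate homomorphisms $B\to L$ are non-conjugate over some hyperplane of $V$. If all spin factors have $n\leq12$, this holds for more than half of the hyperplanes.
\end{lemma}

\begin{proof}
We may assume that $L$ has one factor. The dual group $V^*$ acts freely on the irreducible representations of $B$, and these stay irreducible on a hyperplane.

Suppose that the standard representations differ, and let $f$ be the difference of their multiplicity functions. They agree on $\ker\lambda$ exactly when $f$ sums to zero on all $\langle\lambda\rangle$-orbits. Looking at the orbits through a point with $f>0$, we see that this happens for at most $n$ hyperplanes. That is fewer than half unless $p=s=3$. In this case there are $13$ hyperplanes, and any $7$ of them cover all of $V$ except at most one pair $v^{\pm1}$. If the representations agreed on $7$, then on some $V^*$-orbit $f$ would be non-zero, of sum zero, and constant on the cosets of $v^\perp$. This requires $n\geq9$. For self-dual representations it requires $n\geq18$, since either there is a second such orbit or the three values of $f$ are $-2b,b,b$.

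Now let $L=\Spin(n)$, and let the two maps be conjugate in $\Or(n)$. Call a hyperplane $C$ \emph{ordinary} if each component of $Z_{\Or(n)}(C)$ meets $Z_{\Or(n)}(B)$. These components are generated by the elements acting as $-1$ on one irreducible $C$-summand of real type. Such a summand has a unique self-dual extension to $B$. If this extension does not occur in $\bbR^n$, then two other extensions, dual to each other, occur, and they determine $C$. So at most $n/2$ hyperplanes are not ordinary. If the maps are conjugate on an ordinary $C$, we can correct the conjugating element by the identity component of the centralizer of $C$, so that the two maps agree in $\SO(n)$ on all of $B$. They then differ by a sign character trivial on $C$, so they are equal.
\end{proof}

\section{Half-spin groups}

\subsection{Symmetries and determinants}

Let a central extension $\ti A$ of $A$ by $\pm1$ act on a Euclidean space $U$, with $-1$ acting as $-I$. We allow a fixed decomposition of $U$ into invariant blocks; there is only one block except in Proposition \ref{block}. Let $X$ be the set of elements of $A$ with non-zero trace on some block.

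A \emph{$C$-symmetry} is an element $g\in\Or(U)$ which preserves the blocks and satisfies $g\ti ag^{-1}=\theta(a)\ti a$ for $a\in C$. The sign character $\theta$ is its \emph{twist}. The twists of $C$ are exactly the sign characters trivial on $X\cap C$. Let $R_C\subset C$ be the image of the center of $\ti C$, and write $[C:R_C]=4^{k(C)}$. The complex irreducible constituents of $U$ under $\ti C$ have dimension $2^{k(C)}$. Put $R=R_A$.

\begin{lemma}\label{det}
Let $g$ be a $C$-symmetry with twist $\theta$, and let $F$ be a subspace stable under $g$ and $\ti C$ which contains no $\ti C$-invariant line.
\begin{enumerate}
\item If $\theta$ is trivial on $R_C$, then $\det(g|F)=\det(\ti a|F)$ for some $a\in C$. If $\theta=1$, then $\det(g|F)=1$.
\item Otherwise $\det(g|F)=(-1)^{\dim F/2}$, and this is $1$ if $k(C)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All real irreducible summands of $F$ have even dimension, so the centralizer of $\ti C$ has determinant $1$ on $F$. In case (1), $g$ is the product of an element of $\ti C$ and an element of this centralizer.

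In case (2) choose $z\in R_C$ with $\theta(z)=-1$. Write $F=F_+\oplus F_-\oplus F_0$ according to the sign of the real part of the eigenvalues of $\ti z$. Then $g$ exchanges $F_+$ and $F_-$, which have even dimension, so its determinant on their sum is $\det(g^2|F_+)=1$. On $F_0$ it is antilinear for the complex structure $\ti z$, so its determinant is $(-1)^{\dim F_0/2}$. Finally $\dim F_0/2$ is divisible by $2^{k(C)}$.
\end{proof}

Suppose that $\ti A$ is abelian and $A/D\cong\bbF_2^s$ with $s\geq2$. Let $F\subset U$ be an invariant subspace of dimension $2e\leq8$ without invariant lines. A hyperplane $C\supset D$ \emph{flips} $F$ if some $C$-symmetry preserves $F$, has determinant $-1$ on it, and has a twist $\theta$ with $(\ker\theta)A^2\supset D$.

\begin{lemma}\label{flip}
Assume that $e$ is even, or that no non-trivial character of $A/D$ is a twist of $A$.
\begin{enumerate}
\item If $s\geq3$, at least two hyperplanes containing $D$ do not flip $F$.
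\item If $s=2$ and all three flip $F$, then $e\geq3$, and at least two of the non-trivial characters of $A/D$ are squares of characters occurring in $F$. If $e=4$, all three are.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_1^{\pm1},\dots,\chi_e^{\pm1}$ be the characters in $F$, and put $\nu_i=\chi_i^2\neq1$. A hyperplane $C=\ker\lambda$ has an invariant line in $F$ exactly when $\lambda$ is some $\nu_i$. If it has none and flips $F$, then $e$ is odd and $\theta\neq1$ by Lemma \ref{det}. This settles the case of even $e$.

Let $e$ be odd. The sign characters of $D$ preserving the $\ti D$-module $F$ form a $2$-group, which permutes the pairs $\chi_i^{\pm1}|_{\ti D}$. It therefore fixes a pair that occurs for an odd number of $i$, say for $i=1$. All these $i$ have $\nu_i=\nu_1^{\pm1}$. If $C$ flips $F$ and has no invariant line in $F$, then $\theta$ permutes the corresponding pairs $\chi_i^{\pm1}|_{\ti C}$ and fixes one of them. Hence $\theta=\nu_1|_C$.

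Say that a flipping hyperplane is of the first kind if $\lambda=\nu_1$ or if it flips $F$ with twist $\nu_1|_C$. Every other flipping hyperplane has $\lambda\in\{\nu_2,\nu_3\}\setminus\{\nu_1\}$. If $\nu_1^2\neq1$, only $\lambda=\nu_1^2$ can be of the first kind. If $\nu_1^2=1$ and some hyperplane is of the first kind, then $\nu_1$ is trivial on $D$. So it is not a twist of $A$, there is $b\in X$ with $\nu_1(b)=-1$, and no hyperplane containing $b$ is of the first kind. This proves (2).

For $s\geq3$, at least three hyperplanes are not of the first kind. If (1) fails, then $s=3$, four hyperplanes are of the first kind, and $\nu_1,\nu_2,\nu_3$ are distinct characters of $A/D$. The $\chi_i$ then have distinct restrictions to $\ti D$. So a twist $\nu_1|_C$ must send $\chi_2$ to $\chi_2^{\pm1}$ on $\ti C$. This forces $\lambda\in\{\nu_1,\nu_1\nu_2\}$, a contradiction.
\end{proof}

\subsection{The groups $H_{12}$ and $H_{16}$}

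\begin{prop}\label{half}
For $n=12,16$ we have $d(H_n)\leq3$.
\end{prop}

\begin{proof}
Suppose that there is a critical pair with $r\geq4$. The quotient of $H_n$ by its center $\{\pm1\}$ is $\PSO(12)\times\SO(3)$ or $\PSO(16)$. By Proposition \ref{PO}, the projections of $\phi$ and $\psi$ are conjugate in $\PO(n)$, and in $\SO(3)$ when $n=12$. Let $\ti A$ act on $U=\bbR^n$ through $\phi$.

\smallskip

\emph{Odd $p$.} We first bound the number of hyperplanes having a twist that is not a twist of $A$. Such a twist is a sign character $\theta$ of $A$ preserving the restriction of $U$ to the Hall $p'$-subgroup of $\ti A$. Modulo the characters trivial on $R$, which are twists of $A$, these $\theta$ form a group of some order $t$. It acts freely on the irreducible constituents of that restriction, so each constituent has multiplicity at most $n/t$. By the first count in Lemma \ref{odd}, each $\theta$ that is not a twist of $A$ is a twist of at most $n/t$ hyperplanes. So at most $n$ hyperplanes have a new twist.

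At most $n/2$ hyperplanes are not ordinary for $U$, and at most one for $\bbR^3$. There are at least $40$ hyperplanes, so one of them, $C$, is of none of these kinds. Then every component of the centralizer of $C$ in $\PO(n)\times\SO(3)$ meets the centralizer of $A$. As in Lemma \ref{odd}, conjugacy on $C$ implies conjugacy on $A$.

\smallskip

\emph{Reduction for $p=2$.} Suppose that the projections to $\PSO(n)$ are not conjugate. Then every hyperplane has a symmetry of determinant $-1$, while $A$ has none. In particular $U$ has no invariant line. Lemma \ref{det} excludes hyperplanes with $k(C)\geq1$, so $k(A)=0$. It also shows that each $C=\ker\lambda$ has an invariant line, so that $\lambda$ is the square of a character in $U$. This is impossible for $15>n/2$ hyperplanes.

So we may assume that $\psi=\eta\phi$ for a sign character $\eta$. If $g\in\SO(U)$ is a $C$-symmetry, commutators in $\Spin(n)/\langle c\rangle$ define a sign character $\kappa(g)$ of $C$. Put $U_x=\ker(\ti x+I)$, for either lift of $x$. Deforming $\ti x$ to the involution with the same $(-1)$-eigenspace, we get
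\begin{equation}\label{kappa}
\kappa(g)(x)=\det(g|U_x)\qquad\text{if }\theta(x)=1.
\end{equation}
Likewise, if $h\in\SO(3)$ centralizes $C$, commutators in $\Sp(1)$ define $\kappa'(h)$; for $n=16$ put $\kappa'=1$. The pair is conjugate on $C$ exactly when $\eta|_C=\kappa(g)\kappa'(h)$ for some $g,h$. Let $S$ be the group of these products for $C=A$, and $T\subset S$ the group of the $\kappa'(h)$. Then $\eta\notin S$. As $\phi(A)$ is abelian, $\kappa(\ti a)=\kappa'(a)\in T$ for $a\in A$.

If the image of $A$ in $\SO(3)$ is an elementary abelian $2$-group, $T$ is its character group. Otherwise $T=1$. For a hyperplane $C$, the characters $\kappa'(h)$ are trivial on $C\cap T^\perp$, with one exception: the image of $A$ is cyclic of order $4$ and that of $C$ has order $2$. Call this hyperplane \emph{exceptional}. It exists only if $T=1$.

A \emph{witness} is an element $x\in S^\perp$ with $\eta(x)=-1$. The witnesses generate $S^\perp$, and for each of them the following holds.
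\begin{itemize}
\item[$(*)$] Every non-exceptional hyperplane containing $x$ has a symmetry $g\in\SO(U)$ with $\kappa(g)(x)=-1$, but $A$ has none.
\end{itemize}
If some $A$-symmetry in $\SO(U)$ has a twist equal to $-1$ at $x$, we can multiply by it and assume $\theta(x)=1$ in $(*)$. Put $Y=\langle X\rangle\Phi$, the common kernel of the twists of $A$.

\smallskip

\emph{The case $k(A)\geq2$.} Let $x\in T^\perp\setminus R$, and let $C$ be the hyperplane of elements whose lifts commute with $\ti x$. Then $k(C)\geq1$, and $\ti C$ has determinant $1$ on $U_x$ by (\ref{kappa}). Write $\eta|_C=\kappa(g)\kappa'(h)$. Multiplying by an element of $A$, we may assume that $\theta(x)=1$. Then $\kappa(g)(x)=1$ by Lemma \ref{det}. So $\eta(x)=1$ unless $C$ is exceptional, which happens for $x$ in at most one coset of $R$. As $[A:R]\geq16$, the remaining $x$ generate $T^\perp$. Hence $\eta\in T$, a contradiction.

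\smallskip

\emph{The case $k(A)=0$, with an invariant line.} Products of two reflections show that the product of any two real characters in $U$ lies in $S$. So a witness $x$ has a lift on which all of them equal $1$, and $U_x$ has no invariant line. As $x$ runs through its coset modulo $\Phi$, a non-real character equals $-1$ on this lift at most half of the time. We may therefore assume that $\dim U_x<n/2$.

If $\theta(x)=-1$ in $(*)$, take a real character $\xi$ in $U$. Then $\theta\xi$ also occurs under $\ti C$, and we replace $g$ by the product of the reflections in two corresponding lines. Thus all non-exceptional hyperplanes containing $D=\langle x\rangle\Phi$ flip $U_x$. The hypothesis of Lemma \ref{flip} holds. For otherwise Lemma \ref{det} gives an $A$-symmetry of determinant $-1$ on $U_x$; corrected by a reflection if necessary, it contradicts $(*)$. Now Lemma \ref{flip}(1) gives a contradiction.

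\smallskip

\emph{The case $k(A)=0$, without invariant lines.} The centralizer of $\ti A$ is connected and all $A$-symmetries have determinant $1$. So $\kappa(g)$ depends only on the twist, and $|S|\leq|T|\,[A:Y]$. Also $\kappa'(a)=\kappa(\ti a)=1$ for $a\in A$, so $|T|\leq2$. For a witness $x$, choose the lift so that $U_x$ is the smaller of the eigenspaces for $\pm1$. If $x\notin Y$ or $x\in X$, we can take $\theta(x)=1$ in $(*)$, and Lemma \ref{flip}(1) gives a contradiction as before. Hence $S^\perp\subset Y$ and $X$ contains no witness. It follows that $[Y:S^\perp]=|T|=2$. So $n=12$, no hyperplane is exceptional, and there is a witness $x=x_1x_2$ with $x_1,x_2\in X\setminus S^\perp$.

The hyperplanes containing $D=\langle x_1,x_2\rangle\Phi$ flip $U_x$. By Lemma \ref{flip}, $r=4$, $\dim U_x=6$, and the dual of $A/D$ is generated by squares of characters in $U$. In particular $\ti x^2$ acts trivially, so all such squares are trivial on $x$. Suppose that $x_3\in X\setminus S^\perp$ is congruent to neither $x_1$ nor $x_2$ modulo $\Phi$. Then $x_3\notin D$, and one of $x_1x_3,x_2x_3$ is a witness of the same form. All the squares are trivial on it, which forces $x_3\in D$. So there is no such $x_3$.

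Write the multiplicity function of $U$ as $f_0+f_1+f_2$, where $f_i$ comes from the trace on $x_i\Phi$ for $i=1,2$. Twisting by characters trivial on $S^\perp\cap\ker\eta$ realizes all sign changes of $f_1,f_2$. Each $|f_i|$ is invariant under the $16$ sign characters. So (\ref{signs}) gives $n\geq16$, a contradiction.

\smallskip

\emph{The case $k(A)=1$.} Here $X\subset R$, and $U\otimes\bbC$ is a sum of $n/2$ two-dimensional representations $\pi_\chi$, indexed by characters $\chi$ of $\ti R$. Put $\delta_\chi=\det\pi_\chi$ if $\pi_\chi$ is defined over $\bbR$, and $\delta_\chi=1$ otherwise. This is a character of $A/R$. For $y\notin R$ we have $\delta_\chi(y)=-1$ exactly when $\chi$ is real and $\chi(\ti y^2)=1$. The $\delta_\chi$ that occur generate the image $S_0\subset S$ of the centralizer of $\ti A$ under $\kappa$. By (\ref{kappa}),
\begin{equation}\label{delta}
\kappa(\ti v)=\prod_{\chi(\ti v)=-1}\delta_\chi\qquad(v\in R).
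\end{equation}
All $A$-symmetries have determinant $1$. Each hyperplane of $R$ containing $\Phi$ is cut out by four hyperplanes of $A$, and these have $k(C)=1$.

(i) \emph{There is no witness in $R$.} Suppose that there is one. Let $x\in R\cap T^\perp$, so that $\ti A$ has determinant $1$ on $U_x$. By Lemma \ref{det},
\begin{equation}\label{need}
\kappa(g)(x)=1\quad\text{for every $C$-symmetry with $x\in C$, $k(C)=1$, $\theta(x)=1$.}
\end{equation}
Taking $C=A$ gives $Y\cap T^\perp\subset S^\perp$. By $(*)$ and (\ref{need}), no twist of $A$ is $-1$ at a witness in $R$. Hence $S^\perp\cap R=Y\cap T^\perp$. Since $|T|\leq4$, some witness is a product $x=x_1\cdots x_j$ of $j\leq3$ elements of $X$; take $j$ minimal. By $(*)$ and (\ref{need}) again, the $x_i$ generate $R/\Phi$. So $j\geq2$ and $T$ is non-trivial on $R$. Thus $n=12$ and no hyperplane is exceptional.

Let $f$ be the multiplicity function of the six characters $\chi$. If $j=3$, write $f=f_0+f_1+f_2+f_3$ according to the four classes of $R$ modulo $T^\perp$. By minimality $\eta$ is constant on the part of $X$ in each class. So $\langle T,\eta\rangle$, which has order $8$ on $R$, realizes all sign changes of $f_1,f_2,f_3$. Then (\ref{signs}) gives $6\geq12$.

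So $j=2$, $R/\Phi$ has order $4$, and $X$ misses $x\Phi$. By (\ref{signs}), the six characters split into three pairs. The two members of a pair agree on $\ti\Phi$ and on one of $\ti x_1,\ti x_2$, and are opposite on the other. Both kinds of pair occur. The members of a pair have the same $\delta_\chi$; call these $\delta_1,\delta_2,\delta_3$, where $\delta_1$ belongs to the only pair of its kind. As $\kappa(\ti x)=1$, (\ref{delta}) gives $\kappa(\ti x_1)=\kappa(\ti x_2)=\delta_1=\delta_2\delta_3$.

Suppose that $|S_0|\leq2$. Choose $y\in S_0^\perp\setminus R$ and put $C=\langle y\rangle R$. This hyperplane has no invariant line, and its twists are trivial on $x_1,x_2$. As $\kappa(\ti x)=1$, the space $U_x$ has an even number of real irreducible summands of dimension $2$; the others have dimension $4$. So $4\mid\dim U_x$, and Lemma \ref{det} contradicts $(*)$.

Hence the $\delta_i$ are non-trivial, all $\chi$ are real, and $\ti x_1$ acts with eigenvalues $\pm1$. Choose $a$ with $\delta_1(a)=-1$. Let $h$ act as $\ti a$ on $U_{x_1}$ and trivially on its complement. Then $\det h=-1$, and $h\ti bh^{-1}$ is $\ti b$ or $\ti b\ti x_1$ according as $\ti b$ commutes with $\ti a$ or not. So $h$ carries a hyperplane $C$ with $C\cap R=\langle x\rangle\Phi$ to another such hyperplane $C'$. Take $g$ and $g'$ as in $(*)$ for $C$ and $C'$. Both twists are $-1$ at $x$ by (\ref{need}). Conjugation by $h$ fixes the lifts of $\ti x$ to $\Spin(12)$ up to sign and sends $c$ to $-c$. Therefore $\kappa(hgh^{-1})(x)=1$, and the $C'$-symmetry $hgh^{-1}g'$ contradicts (\ref{need}).

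(ii) \emph{There is no witness $y\notin R$.} Suppose that there is one. Multiplying by elements of $\ti A$, we can take $\theta(y)=1$ in $(*)$. As an $\ti R$-module, $U_y\otimes\bbC$ is the sum of the $\chi$ with $\chi(\ti y^2)=1$. None of these is real, because $y\in S_0^\perp$.

Apply Lemma \ref{flip} to $\ti R$, $D=\Phi$ and $F=U_y$. Each hyperplane of $R/\Phi$ is cut out by two hyperplanes $C$ containing $y$, one of which is not exceptional. Since $\Phi=C^2R^2$, it flips $U_y$. The hypothesis of the lemma holds by $(*)$, because a twist of $R$ trivial on $\Phi$ extends to a twist of $A$ trivial on $y$. So $R/\Phi$ has rank $2$ and $\dim U_y\geq6$, and the squares of the characters in $U_y$ generate the dual of $R/\Phi$.

Every twist $\theta$ of $A$ is trivial on $R$. To see this, arrange that $\theta(y)=1$. If $\dim U_y=6$, the claim follows from Lemma \ref{det} and $(*)$. If $\dim U_y=8$, two different squares each belong to a single pair $\chi^{\pm1}$ in $U_y$, and $\theta|_R$ lies in the group generated by either. Hence $S=TS_0$. By (i), $yv$ is a witness for every $v\in R\cap T^\perp$, so $\dim U_{yv}\geq6$.

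If $n=16$, then $v$ is arbitrary in $R$. A non-real $\chi$ occurs in $U_{yv}$ for at most half of the $v$, so $\dim U_{yv}\leq4$ for some $v$. If $n=12$, all six $\chi$ occur in $U_y$ and none is real. Then $\kappa'(v)=\kappa(\ti v)=1$ for $v\in R$, so $T$ has order at most $2$ on $R$. Take $v\in R\cap T^\perp$ outside $\Phi$. Some $\chi$ has $\chi(\ti v^2)\neq1$, so $\dim U_{yv}<6$. Both cases are contradictory.
\end{proof}

Let $M\subset\Spin(12)/\langle c\rangle$ be the stabilizer of the decomposition $\bbR^{10}\oplus\bbR^2$, and $M_0$ its identity component.

\begin{prop}\label{block}
A critical pair in $M$ with images in $M_0$ has $2$-rank at most $2$. In particular $c_2(\Spin(10))\leq2$.
\end{prop}

\begin{proof}
Let $r\geq3$. We follow the last proof, with two blocks and $T=1$. The group $\ti A$ acts on $\bbR^2$ by rotations, with characters $\chi_0^{\pm1}$, so $k(A)=0$. Since $\rho(12)=2$ and $7>6$, the same reduction gives $\psi=\eta\phi$.

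If $U$ has an invariant line, we found a witness with $\dim U_x<6$, and Lemma \ref{flip} gives a contradiction. If not, then as $T=1$ there is a witness $x$ with $x\in X$ or $x\notin Y$. For any such witness Lemma \ref{flip} shows that $r=3$, that $\dim U_x=6$ and $\ti x^2$ acts trivially, and that the dual of $A/\langle x\rangle\Phi$ is generated by squares of characters in $U$.

A non-trivial twist of $A$ would be $\chi_0^2$, which is trivial on $x$, and by Lemma \ref{det} this contradicts $(*)$. So $S=1$. Choose $w\in\ker\eta\setminus\Phi$ with $\chi_0^2(w)\neq-1$. Then $xw$ is a witness with non-zero trace on $\bbR^2$. So all squares of characters in $U$ are trivial on both $x$ and $xw$. This forces $w\in\langle x\rangle\Phi$, which is false.

Finally, $M_0$ is the centralizer in $M$ of an element of order $3$ in $\Spin(2)$, and its derived group is $\Spin(10)$. The last assertion follows as in Lemma \ref{red}.
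\end{proof}

\section{Exceptional groups}

\subsection{Small centralizers}

A connected group is \emph{small} for $p$ if its derived group is one of the following.
\begin{itemize}
\item[(a)] A product of groups $\SU(n)$ and $\Spin(m)$, where $m\leq14$ for odd $p$, and $m=10$ for $p=2$.
\item[(b)] $(\prod\SU(n_i))/Z$, where $|Z|$ divides $6$, and for each prime $q$ dividing $|Z|$ the group $Z$ projects onto the center of a factor $\SU(q)$.
\item[(c)] For odd $p$, $(\SU(2)\times L)/\mu_2$, where $L$ is as in Lemma \ref{odd} with spin factors of degree at most $12$, and $\mu_2$ projects onto the center of $\SU(2)$.
\end{itemize}

\begin{lemma}\label{small}
If $H$ is small for $p$, then $c_p(H)\leq2$.
\end{lemma}

\begin{proof}
By Lemma \ref{red} we may assume that $H$ is semisimple. Case (a) follows from Lemma \ref{odd} and Proposition \ref{block}.

(b) Let $\phi,\psi$ be conjugate on all $2$-generated subgroups, and lift them. Fix $q$, and let $Z_q\subset Z$ have order $q$. Let $X$ be the set of elements with non-zero trace in some factor to which $Z_q$ projects non-trivially. For $a\in X$, the $Z_q$-component $u(a)$ of $\theta(a)$ is the same for all $\theta$ that realize conjugacy on a subgroup containing $a$. It suffices to extend $u$ to a character of $A$, for each $q$.

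Let $A'\subset X$ be the kernel of $A\to\PU(q)$. If $A/A'$ is not toral, it is the group $(\bbZ/q)^2$ with non-commuting lifts, and $X=A'$. In a maximal torus of $\PU(q)$, the elements of trace zero are the non-trivial elements of one subgroup $P$ of order $q$. Choose a $2$-generated subgroup $B$ with $A=BA'$. If $A/A'=P$ and $X\neq A'$, let $B$ be generated by an element of $X$.

The function $u|_{A'}$ is a character. Together with the $Z_q$-component of a $\theta$ for $B$, it defines a character of $A$, and we twist by it. Using the subgroups $\langle b,a'\rangle$ with $b\in B$ and $a'\in A'$, we get $u=1$ on all elements with non-zero trace in $\SU(q)$, and on all of $X$ if $A/A'=P$. Any remaining $a\in X$ maps into $P$, and some $b\in A$ maps outside $P$. Then $u(b)=u(ab)=1$, so $u(a)=1$.

(c) Take a critical pair with $r\geq3$. After a twist, the lifts agree in $\SU(2)$. If the image in $\SO(3)$ is a Klein four group, all twists preserving the $\SU(2)$-component are realized by conjugation by $\ti A$. Otherwise the image is cyclic, and there are at most two such twists. So each hyperplane makes one of at most two non-conjugate pairs in $L$ conjugate. This contradicts Lemma \ref{odd}.
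\end{proof}

In the rest of this section we suppose that a critical pair with $r\geq4$ is given, and seek a contradiction. By Lemmas \ref{red} and \ref{small}, it suffices to find an element of $A$ with small centralizer, an element of $\Phi$ whose centralizer has $c_p\leq3$, or a $2$-generated subgroup whose centralizer has $d=1$.

For $x\in\Phi$ of prime order $q$, put $y_0=x$ if $q\neq p$. If $q=p$, choose $y_0\in A$ with $y_0^p=x$. In both cases $x$ is a power of every $y\in y_0\Omega$.

\subsection{Two facts about $\bf E_7$}

The Kac coordinates of order $4$ in type $\bf E_7$ show the following.
\begin{itemize}
\item[$(\dagger)$] If $a\in\Aut(\fre_7)$ and $a^2$ is of type $\sigma_2$ or $\sigma_3$, then $Z(a)$ is connected. The system $\Delta(a)$ is $E_6$, $D_5$ or $A_5+A_1$ in the first case, and $A_6$ or $A_4+A_2$ in the second. The derived group of the centralizer in $\E_7$ does not contain $c$.
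\end{itemize}

For a homomorphism $\phi$ from an elementary abelian $2$-group $V$ to $\Aut(\fre_7)$, let $V_0$ be the set of elements whose lifts have square $1$. These lifts are not conjugate to their negatives, so they are central in $\ti V$. Hence $V_0$ is a subgroup. Squaring induces an anisotropic quadratic form on $V/V_0$, which therefore has rank at most $2$.

\begin{lemma}\label{E7el}
\begin{enumerate}
\item Two homomorphisms $V\to\Aut(\fre_7)$ which are conjugate on all $2$-generated subgroups are conjugate.
\item If $\eta$ is a character of $V/V_0$, then $\eta\ti\phi$ is conjugate to $\ti\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio of the traces of $\ti\psi$ and $\ti\phi$ on $\bbC^{56}$ is a character of $V_0$. After a twist it is trivial, and then the lifts are conjugate elementwise. The quotient of $\ti V$ by a complement of $\langle c\rangle$ in $\ti V_0$ is $\bbZ/2$, $\bbZ/4$ or the quaternion group. Embed it in $\Sp(1)$. Pairing $\ti\phi$ and $\ti\psi$ with this embedding gives two element-conjugate homomorphisms $V\times\langle\sigma_1\rangle\to Z_{\E_8}(\sigma_1)$. By (F1) they are conjugate in $\E_8$, hence in $Z_{\E_8}(\sigma_1)$.

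(2) By (F2) we may enlarge the image of $V$ so that $V/V_0$ has rank $2$. Then conjugation by $\ti V$ realizes every such $\eta$.
\end{proof}

\subsection{Type $\bf E_8$}

The marks of $\alpha_0,\alpha_8,\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_1,\alpha_2$ are $1,2,3,4,5,6,4,2,3$. From Subsection \ref{cent} we read off two facts. If $g=3$ and $\Delta(y)$ is not $A_8$ or $E_6+A_2$, then $Z(y)$ is of the form (b). The same holds if $g\in\{2,6\}$ and $J$ contains $\alpha_3$ or $\alpha_4$, but neither $\alpha_1$ nor $\alpha_6$.

\subsubsection{The prime $2$}

We first show that $c_2(Z(y))\leq3$ if $\Delta(y)$ has no component $E_7$ or $E_8$ and is not $A_7+A_1$. If $J$ contains $\alpha_1$ or $\alpha_6$, then $Z(y)$ is the centralizer of an abelian subgroup of $H_{16}$. If $J$ contains $\alpha_7$, it is one in the group of type $E_6+A_2$. In the other cases it is small, unless it has type $A_8$ or $2A_4$.

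So consider a critical pair with $r\geq4$ in $Z(y)$, where $y$ has order $3$ or $5$ and type $A_8$, $2A_4$ or $E_6+A_2$. Choose an involution $w\in A$, acting non-trivially on $\fre_6$ in the last case. In the first two cases $Z(yw)$ is a proper Levi subgroup of $Z(y)$. In the last, the factor $E_6$ is replaced by $D_5$ or $A_5+A_1$. In all cases $Z(yw)$ is small, and the assertion follows.

\smallskip

Now take the critical pair in $\E_8$. By (F1), $\Phi\neq1$; let $x\in\Phi$ have prime order. By the above we may assume that $Z(x)$ has a factor $\E_7$. So it lies in a conjugate $H$ of $Z(\sigma_1)$, with center $\langle z\rangle$. We may assume that $\phi=\psi$ on $\Phi$. The pair is then conjugate in $H$ on all hyperplanes.

Suppose that $\Phi$ acts non-trivially on $\fre_7$. Choose $x'\in\Phi$ of $q$-power order whose image in $\Aut(\fre_7)$ has prime order $q$. If $q$ is odd, then $Z_H(x')=Z(zx')$ is covered by the first paragraph. If the image is of type $\sigma_1$, then $Z_H(x')$ centralizes both its lifts to $\E_7$, so it is the centralizer of an abelian subgroup of $H_{16}$. In the remaining case write $x'=a^2$ and apply $(\dagger)$. Multiplying $a$ by an element of $\Omega$, we can avoid the type $E_6$. Then $Z_H(a)$ is small.

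Suppose that $\Phi$ acts trivially on $\fre_7$. By Lemma \ref{E7el}(1) we may assume that $\phi$ and $\psi$ agree in $\Aut(\fre_7)\times\SO(3)$, so $\psi=\eta\phi$ for a sign character $\eta$. Let $A_0$ be the preimage of $V_0$ for $V=A/\Phi$, and define $T$ from $\SO(3)$ as in Proposition \ref{half}. By Lemma \ref{E7el}(2) there is $b\in A_0\cap T^\perp$ with $\eta(b)=-1$. Let $B$ be generated by $b$ and two elements that generate the image of $A$ in $\SO(3)$. An element of $H$ that centralizes $B$ modulo $z$ commutes with $b$. So the pair is not conjugate in $H$ on $B$, a contradiction.

\subsubsection{Odd primes, $\Phi\neq1$}

Let $x\in\Phi$ have prime order. By Proposition \ref{half} it is not of type $\sigma_2$. We claim that some $y\in y_0\Omega$, $y\neq x$, has a centralizer without exceptional factor. This is clear if $Z(x)$ has none. If it has a factor $\E_6$, some element of $\Omega$ acts non-trivially on it, since its centralizer $\SU(3)$ has $p$-rank $2$.

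If $Z(x)$ has a factor $\E_7$, choose $y_1\in y_0\Omega$ acting non-trivially on $\fre_7$. If $y_1$ does not work, its fixed algebra in $\fre_7$ is $\fre_6\oplus i\bbR$. The group $\Omega$ acts non-trivially on this $\fre_6$, so the fixed algebra of $\langle y_1,\Omega\rangle$ in $\fre_7$ has dimension at most $47$. The average dimension of the fixed algebras of the elements of $y_1\Omega$ is then at most $47+86/3<79$. This proves the claim.

If $x$ has odd order, then $y$ has odd composite order. So $g\in\{1,3\}$, $\Delta(y)\neq A_8$, and $Z(y)$ is small. If $x$ is of type $\sigma_1$, then $y=xw$ with $w\in\Omega$, and $Z(y)$ is the product of the centralizers of $w$ in $\E_7$ and in $\Sp(1)$. The first is a classical Levi subgroup or has type $A_5+A_2$. Again $Z(y)$ is small.

\subsubsection{The primes $p\geq5$, $\Phi=1$}

Suppose that $z\in A$ has centralizer $(\SU(5)\times\SU(5))/\mu_5$. The lifts of $A$ commute, as otherwise $r=3$. Some $a\in A\setminus\langle z\rangle$ has a repeated eigenvalue in the first factor. Then $Z(z,a)$ is connected and its derived group is a product of groups $\SU(n)$, so it has $d=1$.

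Otherwise all elements have Levi centralizers, which are small unless they have a factor $\E_6$ or $\E_7$. So we may assume that the centralizers of all elements have dimension at least $80$. As $p$ is a good prime for $\E_7$ and $\E_6$, the group $Z(A)_0$ is a Levi subgroup, and $A$ lies in its center, which is a torus. So its semisimple rank is at most $4$ and its dimension at most $32$. The average dimension of $Z(a)$ for $a\neq1$ is then at most $32+216/5<80$, a contradiction.

\subsubsection{The prime $3$, $\Phi=1$}

By (F3), $\phi(A)$ and $\psi(A)$ are both toral or both non-toral.

Suppose that they are non-toral. Take $\Gamma\subset A$ as in (F3), and assume that $\phi=\psi$ on $\Gamma$. If $z\in\Gamma$ has centralizer $\SU(9)/\mu_3$, we can write $\bbC^9=\bbC^3\otimes\bbC^3$ so that $\Gamma$ acts irreducibly on the first factor and by scalars on the second. So in both cases $Z(\Gamma)=\Gamma\times K$, with $K=\PU(3)$ or $\G_2$. Thus $A=\Gamma\times A'$, where $A'\subset K$ has rank at most $2$.

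Let $v\in A'$ and $\psi(v)=\gamma k$. Every subgroup $P\subset\Gamma$ of rank $2$ is toral, and $K\subset Z(P)_0$. So $\langle P,v\rangle$ is toral, hence so are $\langle P,\gamma k\rangle$ and $\langle P,\gamma\rangle$. Thus $\gamma\in P$ for all $P$, and $\psi(A')\subset K$. The two classes of order $3$ in $\G_2$ have different traces on $\fre_8$, so for $K=\G_2$ the pair is conjugate. For $K=\PU(3)$, conjugacy on $\langle z\rangle A'$ says that the projective representations of $A'$ on $\bbC^9$ are equivalent. Hence so are those on $\bbC^3$, and the pair is conjugate.

\smallskip

Suppose that the images are toral. Regard them as subspaces of $Q/3Q$, where $Q$ is the root lattice. The four classes of non-zero vectors have representatives of norm $2,4,6,8$, and centralizers of type $E_7$, $D_7$, $E_6+A_2$, $A_8$. The type $D_7$ is small, so the norm does not take the value $1$ modulo $3$ on $A$. Hence it is a form of rank at most $1$. So $r=4$, and $A$ contains a totally isotropic subspace $\Gamma$ of dimension $3$ orthogonal to $A$. Assume that $\phi=\psi$ on $\Gamma$. Both images then lie in $\Gamma^\perp$.

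Non-zero isotropic vectors have trace $5$ on $\fre_8$. So $\Gamma$ has a fixed algebra of dimension $14$, and $\Gamma^\perp$ contains six roots. The hyperbolic plane $\Gamma^\perp/\Gamma$ has one pair of vectors of norm $2$. So the roots are $\pm\beta_1,\pm\beta_2,\pm\beta_3$, where the $\beta_i$ are congruent modulo $\Gamma$ and have sum zero. Their Weyl group $W'$ fixes $\Gamma$ pointwise. If the form is non-zero on $A$, then $\phi(a)=\beta_1$ for some $a$. So $\psi(a)$ is one of the six roots, and $W'$ conjugates $\phi$ to $\psi$.

Let $A$ be totally isotropic. After a reflection in $W'$, the two images coincide, and $\gamma=\psi\phi^{-1}$ is an automorphism of $A$ fixing $\Gamma$ pointwise. For $0\neq z\in A$, let $z^\#$ be the hyperplane of $A$ orthogonal to the $A_2$-component of $\Delta(z)$. Every plane in $A$ is orthogonal to $24$ roots. For the plane spanned by $z$ and $v$, they form a system $4A_2$ if $v\in z^\#$, and $D_4$ otherwise. So the relation $v\in z^\#$ is symmetric, and it is preserved by $\gamma$. Also $z^\#=\Gamma$ exactly when $z=\pm z_0$, where $z_0=\beta_1-\beta_2\in\Gamma$.

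Let $v$ span the image of $\gamma-1$. For $z\in\Gamma\setminus\langle z_0\rangle$, the map $\gamma$ preserves $z^\#\neq\Gamma$, so $v\in z^\#$. By symmetry $v^\#=\Gamma$, so $v=\pm z_0$. Thus $\gamma$ is one of the two transvections with axis $\Gamma$ and direction $z_0$. These are induced by the elements of order $3$ in $W'$, and the pair is conjugate.

\smallskip

This proves that $d(\E_8)\leq3$. By Lemma \ref{red}, the same bound holds for $\E_6$, $\E_7$ and $M_8$.

\subsection{Type $\bf E_7$}

The group $Z(\sigma_2)$ is a retract of $M_8$, and $Z(\sigma_1)=H_{12}$. So we may assume that all involutions in $\Phi$ are of type $\sigma_3$. None of them is a square in $A$, since $(\dagger)$ would give an element with small centralizer.

Let $p$ be odd. The $2$-part $\Gamma$ of $A$ is then elementary, and has rank at most $2$ because it meets $V_0$ trivially. Assume that $\phi=\psi$ on $\Gamma$. According to the rank of $\Gamma$, the odd part of $A$ lifts uniquely to $\E_7$, $\SU(8)$ or $\Spin(8)$. In the first and last cases we conclude by the bounds for these groups. In the second, $\ti\psi$ is equivalent neither to $\ti\phi$ nor to its dual. Two elements witness this, which is a contradiction.

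Let $p=2$. Then $\Phi$ has odd order, and $\Phi\neq1$ by Lemma \ref{E7el}. Take $x\in\Phi$ of prime order. Its centralizer is a Levi subgroup or $(\SU(6)\times\SU(3))/\mu_6$. A maximal Levi subgroup has a central involution of type $\sigma_1$ or $\sigma_2$, unless it has type $A_6$ or $A_4+A_2$ and is small. So Levi subgroups have $c_2\leq3$.

In the remaining case the lifts of $A$ commute in $\SU(3)$, since otherwise the $2$-part of $A$ would embed in $\PU(2)$. The proof of Lemma \ref{small}(b) for $q=3$ gives a twist after which the lifts to $(\SU(6)/\mu_2)\times\SU(3)$ are conjugate on all $2$-generated subgroups. As $\rho(6)=2$, they are conjugate by Proposition \ref{PO}. Hence $d(\Aut(\fre_7))\leq3$.

\subsection{Type $\bf E_6$}

\subsubsection{Subgroups containing outer automorphisms}

Put $\ti G=\E_6\rtimes\langle\tau\rangle\subset M_8$. An element $t$ of the central torus of $(M_8)_0$ centralizes $\E_6$ and multiplies the other elements of $\ti G$ by $t^2$. If $t^2\in\E_6$, then $t^2\in\mu_3$, and $t$ acts on $\ti G$ like an element of $\mu_3$. So homomorphisms into $\ti G$ that are conjugate in $M_8$ are conjugate in $\ti G$. Hence $d(\ti G)\leq3$.

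Let $A\not\subset\Int(\fre_6)$. An abelian group acting non-trivially on $\mu_3$ has no cohomology with these coefficients. So $\phi$ and $\psi$ lift to homomorphisms $A\to\ti G$, and these are conjugate on every hyperplane containing an outer element. It remains to check conjugacy on $C=A\cap\Int(\fre_6)$ when $p=2$.

On $C$, the lift $\ti\psi$ is conjugate in $\E_6$ to $\theta\ti\phi$ for some $\theta\in\Hom(C,\mu_3)$. Both lifts commute with outer elements, so they have real traces on $\bbC^{27}$. If $\theta\neq1$, the traces therefore vanish off $\ker\theta$, and $\bbC^{27}$ is invariant under twisting by $\theta$. The eigenvalues of each involution in $C$ then have multiplicities divisible by $3$, which excludes $\sigma_2$. By (F4), $C=\Gamma\times C'$ with $\Gamma\subset\G_2$ and $C'\subset\SU(3)$. Each non-trivial eigenspace of $\Gamma$ is the standard representation of $\SU(3)$, and is invariant under twisting by $\theta$. So $\theta\ti\phi$ is conjugate to $\ti\phi$ on $C$, as required.

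From now on $A\subset\Int(\fre_6)$.

\subsubsection{The prime $2$}

By (F4), $A$ contains an element of type $\sigma_2$. It lies in the identity component of $Z(\sigma_2)$. This component is isomorphic to $M_0$, and the other component acts on it as in $M$. Proposition \ref{block} gives a contradiction.

\subsubsection{Good elements}

Let $p$ be odd. Call $y$ \emph{good} if its centralizer $L$ in $\Int(\fre_6)$ is connected, and $\Delta(y)$ neither contains $2A_2$ nor equals $4A_1$ or $A_3+2A_1$. Then the derived group of $L$ is simply connected and classical, and $L$ has index at most $2$ in $Z(y)$. So no $y\in A$ is good. For otherwise each hyperplane containing $y$ would make one of two non-conjugate pairs in $L$ conjugate, contrary to Lemmas \ref{red}(4) and \ref{odd}. Note that if $L$ is disconnected, $\Delta(y)$ is one of $\emptyset$, $A_1$, $3A_1$, $4A_1$, $D_4$, $3A_2$.

Let $p\geq5$. Then $\Omega$ lifts to a torus of $\E_6$. Three distinct weights of $\bbC^{27}$ either have sum zero or have Gram determinant $2$ or $4/3$. As $r\geq4$, at most three weights are trivial on $\Omega$. So some $y\neq1$ in $\Omega$ has a fixed space of dimension at most $3+24/5<9$. If $\Delta(y)\supset2A_2$, the fixed space has dimension at least $9$. Hence $y$ is good.

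\subsubsection{The prime $3$, non-toral subgroups}

We use (F5). In its last case write $A=\Gamma\times A'$ with $A'\subset\G_2$, and assume that $\phi=\psi$ on $\Gamma$. Outer automorphisms invert the commutator of the lifts of $\Gamma$, so the full centralizer is $\Gamma\times\G_2$. For $a\in A'$ the subgroup $\langle\Gamma,a\rangle$ is proper. So $\phi$ and $\psi$ are element-conjugate in $\G_2$ on $A'$, hence conjugate.

In the other case $A=\langle z,y\rangle\times P$, as follows. The element $z$ has type $3A_2$, and the component group $S_3$ of $Z(z)$ permutes the three factors $\SU(3)$. The element $y$ permutes them cyclically, so $Z(z,y)=\langle z,y\rangle\times\PU(3)$. Finally $P\subset\PU(3)$ is the non-toral subgroup $(\bbZ/3)^2$. Assume that $\phi=\psi$ on $\langle z,y\rangle$. As before, $\phi$ and $\psi$ are element-conjugate in $\PU(3)$ on $P$, so $\psi(P)$ is also non-toral. The group $Z(z)$ fixes the diagonal central elements of $\SU(3)^3$. So conjugacy on $\langle z\rangle P$ shows that the two commutator pairings on $P$ agree. Hence the maps are conjugate in $\PU(3)$.

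\subsubsection{The prime $3$, toral subgroups}

By (F5) both images are now toral. Suppose that $\Phi=1$. The elements of order $3$ whose lifts have order $9$ are of type $D_5$ or $A_4+A_1$, and are good. So both images lie in the quadratic space $\bbF_3^5$, the quotient of the root lattice by three times the weight lattice. The automorphism group of the root system acts on it as the full orthogonal group. The pair is conjugate by Witt's theorem.

Let $x\in\Phi$ have prime order $q$. It is not good, so $\Delta(x)$ is $D_4$ with $q=3$, or contains $2A_2$. We find a good $y\in y_0\Omega$. Note that $\Delta(y)\subset\Delta(x)$.

\emph{$\Delta(x)=D_4$.} The image of $y_0$ in the two-dimensional quotient torus of $Z(x)_0$ has order $9$. It is therefore not fixed by the rotation of order $3$, and $y_0$ is good.

\emph{$\Delta(x)=2A_2$ or $2A_2+A_1$.} Let $(y_1,y_2)$ be the image of $y$ in $\PU(3)^2$. In a maximal torus of $\PU(3)$ let $\varrho^{\pm1}$ be the two elements of trace zero. Then $y$ is good unless $(y_1,y_2)$ is $(1,1)$ or $(\varrho^{\pm1},\varrho^{\pm1})$. These are five values, while $y_0\Omega$ gives at least nine.

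\emph{$\Delta(x)=A_5$ or $A_5+A_1$.} The image of $y$ in $\PU(6)$ is a function from six coordinates to $\bbF_3$, modulo constants. The element $y$ is good if its values have multiplicities $(5,1)$, $(4,1,1)$ or $(3,2,1)$, and also for $(4,2)$ if $\Delta(x)=A_5$. The image of $\Omega$ has rank at least $3$, so we may assume that it restricts onto all functions of the first four coordinates.

If no $y$ is constant, then $q=3$ and $\Delta(x)=A_5$, and a $y$ which is constant on the first four coordinates is good. Otherwise the functions that occur form a linear space. For $1\leq i\leq4$ choose one, $\ell_i$, which is $1$ at $i$ and $0$ at the other three of the first four coordinates. If it is not good, its last two values are $(1,0)$, $(0,1)$ or $(1,1)$. Two of the $\ell_i$ then have the same last values, and their difference has multiplicities $(4,1,1)$.

\emph{$\Delta(x)=3A_2$.} Here $q=3$. Let $(y_1,y_2,y_3)$ be the image of $y$ in $\PU(3)^3$, and let $\epsilon_i\in\bbF_3$ be the class of the cube of a lift of $y_i$ to $\SU(3)$. Thus $\epsilon_i=0$ exactly when $y_i\in\langle\varrho\rangle$. The sum $\epsilon_1+\epsilon_2+\epsilon_3$ is a non-zero constant, since $y^3=x$. So no element of $Z(y)$ permutes the factors cyclically. Hence $y$ is good unless two of the $y_i$ are trivial or two are $\varrho^{\pm1}$.

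If no $y$ is good, then $(\epsilon_1,\epsilon_2,\epsilon_3)$ always has exactly one non-zero entry. These three points contain no affine line, so the triple is constant on $y_0\Omega$. The image of $\Omega$, of rank at least $3$, is then $\langle\varrho\rangle^3$. We can choose $y$ so that its two components with $\epsilon_i=0$ are $1$ and $\varrho$, and this $y$ is good.

\smallskip

This proves that $d(\Aut(\fre_6))\leq3$.

\section{Abelian subgroups of $\bf\Aut(\fru_0)$}

\begin{table}[ht]
\caption{The number of elements to be tested}\label{tab}
\centering
\begin{tabular}{|c|c|}
\hline
$\fru_0$ & $d(\Aut(\fru_0))$\\ \hline
$\mathfrak{so}(N)$, $N\geq3$, $N\neq4,8$ & $\rho(N)$\\ \hline
$\mathfrak{sp}(n)$ & $\rho(2n)$\\ \hline
$\mathfrak{so}(8)$ & $3$\\ \hline
$\frg_2$ & $1$\\ \hline
$\frf_4$, $\fre_6$, $\fre_7$, $\fre_8$ & $3$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
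Let $\fru_0$ and $d$ be as in Table \ref{tab}. Two homomorphisms from an abelian group to $\Aut(\fru_0)$ are conjugate if and only if they are conjugate on every subgroup generated by $d$ elements. No smaller number has this property.
\end{theorem}

\begin{proof}
For the first two rows, $\Aut(\fru_0)$ is $\PO(N)$ or $\Sp(n)/\langle-I\rangle$. If $\rho\geq2$, apply Proposition \ref{PO}. If $\rho=1$, the group is an odd special orthogonal group, and $d=1$ as for $\G_2$.

We have shown that $d\leq3$ for $\fre_6,\fre_7,\fre_8$. Each of their automorphism groups has an abelian subgroup whose centralizer is the product of $\F_4$ and an elementary abelian $2$-group; for $\E_8$ take the centralizer of $\tau$ in $M_8$. So by Lemma \ref{red} it remains to see that $d(\F_4)\geq3$. Compare the inclusion of the subgroup in (F6) with its composite with an automorphism of determinant $-1$. The two maps are not conjugate. They are conjugate on all proper subgroups, because $\operatorname{SL}(3,\bbF_3)$ is transitive on independent pairs.

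Finally let $\fru_0=\mathfrak{so}(8)$, and take a critical pair with $r\geq4$. It suffices to find $a\in A$ whose centralizer has image of order at most $2$ in the outer automorphism group $S_3$. For then $Z(a)$ is a centralizer in a conjugate of $\PO(8)$, and $d(\PO(8))=2$. If $A$ has image of order $2$, any outer element will do. Otherwise we need an inner element whose class is not stable under triality.

For $p=2$, the only stable class of involutions is that of the diagonal matrix of trace zero. A subgroup with only such involutions lifts to a diagonal group with all non-central traces zero, so it has rank at most $3$. For $p\geq5$, $\Omega$ is the full $p$-torsion of a maximal torus and contains a rotation in a single plane. For $p=3$, the inner part of $\Omega$ is a subspace of $\bbF_3^4$ of dimension at least $3$. It contains a vector of norm $1$, which is a triality image of such a rotation. Hence $d\leq3$.

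For the lower bound let $y$ be a triality of order $3$ with $Z(y)=\langle y\rangle\times\PU(3)$, and let $P\subset\PU(3)$ be the non-toral subgroup $(\bbZ/3)^2$. Compare the inclusion of $\langle y\rangle\times P$ with the map that inverts one generator of $P$. They are not conjugate, since the commutator pairing on $P$ changes. They are conjugate on $P$, which acts on $\bbR^8$ by the sum of its non-trivial characters. Any other subgroup of rank $2$ is $\langle yv,w\rangle$ with $v,w\in P$. The element $yv$ has trace $-2$ on $\mathfrak{so}(8)$, so it is conjugate to $y$. In $Z(yv)_0\cong\PU(3)$ the group $P$ again has finite centralizer, so $w$ lies in the unique class of trace zero. So the two maps are conjugate on this subgroup as well.
\end{proof}

For a Klein four subgroup, regularity says that an automorphism is induced by conjugation if it preserves the classes of single elements. The theorem gives the corresponding statement for all abelian subgroups.

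\begin{corollary}
Let $\fru_0$ be an exceptional compact simple Lie algebra, and let $\frg$ be its complexification.
\begin{enumerate}
\item An isomorphism $f$ between two abelian subgroups of $\Aut(\fru_0)$ is induced by conjugation if and only if every triple $(x,y,z)$ is simultaneously conjugate to $(f(x),f(y),f(z))$.
\item Two gradings of $\frg$ by a finitely generated abelian group $\Lambda$ are isomorphic if and only if they induce isomorphic gradings by every finite quotient of $\Lambda$ that is generated by three elements.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a restatement of the theorem. A $\Lambda$-grading is a continuous homomorphism from $\Hom(\Lambda,\U(1))$ to $\Aut(\frg)$, and can be conjugated into $\Aut(\fru_0)$. By the polar decomposition, two homomorphisms into $\Aut(\fru_0)$ that are conjugate in $\Aut(\frg)$ are conjugate in $\Aut(\fru_0)$. As in Section 2, conjugacy can be tested on the finite subgroups of $\Hom(\Lambda,\U(1))$, and these are dual to the finite quotients of $\Lambda$. Now apply the theorem to each of them.
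\end{proof}

The table covers $\mathfrak{su}(2)$ and $\mathfrak{su}(4)$, but not the other algebras of type $\bf A$. For $n\geq3$ the centralizer of complex conjugation is $\PO(n)\times\bbZ/2$, so $d(\Aut(\mathfrak{su}(n)))\geq\rho(n)$. Thus $d$ is unbounded in every classical series except $\bf B$. We have not determined its exact value in type $\bf A$.

\end{document}
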